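\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\FPD}{Fin.dim}
\newcommand{\op}{\mathrm{o}}
\newcommand{\modd}{\mathrm{mod}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\stMod}{\underline{\mathrm{Mod}}}
\newcommand{\Der}{\mathbf{D}}
\newcommand{\Dsing}{\mathbf{D}_{\mathrm{sg}}}
\newcommand{\Dnat}{\mathbf{D}^{\natural}_{\mathrm{sg}}}
\newcommand{\Sg}{\mathbf{S}}
\newcommand{\Rf}{\mathbf{R}}
\newcommand{\Bf}{\mathbf{B}}
\newcommand{\cC}{\mathcal{C}}
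\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{introthm}{Theorem}
\newtheorem*{introcor}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}

\begin{document}

\title[Singular equivalences in arbitrary Krull dimension]{Singular equivalences of Morita type with level in arbitrary Krull dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dalezios proved that a singular equivalence between finite dimensional Gorenstein algebras with separable semisimple quotients is of Morita type with level, provided it is given by a suitable complex of bimodules. We extend this to algebras of arbitrary Krull dimension, and we show that the complex exists for every dg equivalence. The result covers all algebras over a perfect field which are finite over a centre essentially of finite type, and all Gorenstein algebras with smooth bounded derived category. It fails for general left noetherian algebras with smooth bounded derived category. For Gorenstein algebras of finite type we obtain the optimal bound for the level, which is half of the known one.
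\end{abstract}

\maketitle

\section{Introduction}

The \textit{singularity category} of a left noetherian algebra $A$ over a field $k$ is the quotient $\Dsing(A):=\Der^b(\modd A)/\perf(A)$, introduced by Buchweitz~\cite{Buc} and Orlov~\cite{Orl04}. To transfer homological information along an equivalence of singularity categories, one usually needs bimodules which realise both the equivalence and its inverse. Following Wang~\cite{Wang}, bimodules ${}_BM_A$ and ${}_AN_B$ which are finitely generated and projective on each side define a \textit{singular equivalence of Morita type with level $l$} if there are stable isomorphisms of bimodules
\begin{equation}\label{eq:level}
N\otimes_BM\cong\Omega^l_{A^e}(A)\qquad\text{and}\qquad M\otimes_AN\cong\Omega^l_{B^e}(B).
\end{equation}
For $l=0$ these are Brou\'e's stable equivalences of Morita type~\cite{Bro}.

Suppose that $A$ and $B$ are finite dimensional with separable semisimple quotients. Rickard~\cite{Ric} showed that, if they are self-injective, one bimodule inducing a stable equivalence is enough to produce such a pair. Dalezios~\cite{Dal} generalised this to Gorenstein algebras: a complex of bimodules $X$ which is perfect on each side and induces a singular equivalence gives one of Morita type with level. When $X$ is a bimodule, projective on each side, he obtained the level $2\max\{\vdim A,\vdim B\}$, where $\vdim$ is the self-injective dimension. Chen, Liu and Wang~\cite[Sec.~4]{CLW} and Qin~\cite[Thm.~3.1]{Qin} replaced the Gorenstein condition by the perfectness of a one-sided dual of $X$; see also the recent work of Han, Qin and Wang~\cite{HQW}. In these results the algebras are finite dimensional, $X$ is given, and the inverse comes from an adjoint of $X\Lt_A-$.

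Many singular equivalences, beginning with Kn\"orrer periodicity~\cite{Kno}, involve algebras of positive Krull dimension, and these are the subject of this paper. Two adjustments are needed. First, we omit finite generation from Wang's definition. This is unavoidable (Example~\ref{ex:node}), and for finite dimensional algebras it gives the same equivalences (Proposition~\ref{prop:finite}). Second, we work with the idempotent completion $\Dnat(A)$ of $\Dsing(A)$, which equals $\Dsing(A)$ if $A$ is finite dimensional. It sits inside the singularity category $\Sg(A)$ formed from all modules.

We call an algebra \textit{of finite type} (resp., \textit{essentially of finite type}) if it is a finite module over a central subalgebra which is finitely generated (resp., a localisation of a finitely generated algebra). Our main result is the following.

\begin{introthm}
Let $k$ be a field and let $A$ and $B$ be left noetherian $k$--algebras such that the dg categories $\Der^b(\modd A)$ and $\Der^b(\modd B)$ are smooth. Assume either that both algebras are essentially of finite type, or that both are Gorenstein.
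\begin{itemize}
\item[(i)] Let $X$ be a bounded complex of $B$-$A$--bimodules of finite projective dimension over $B$ and over $A^{\op}$. Then $X\Lt_A-$ restricts to an equivalence $\Dnat(A)\to\Dnat(B)$ if and only if $X$ induces a singular equivalence of Morita type with level.
\item[(ii)] Every quasi-equivalence of dg categories $\Dnat(A)\to\Dnat(B)$ is given by such a complex $X$, which is unique up to isomorphism in $\Sg(B\otimes_kA^{\op})$.
\end{itemize}
\end{introthm}

By results of Elagin, Lunts and Schn\"urer~\cite{ELS}, smoothness holds for all algebras essentially of finite type over a perfect field, and for the algebras considered by Dalezios; see~\ref{subsec:algebras}. So the Theorem applies to coordinate rings and local rings of varieties with arbitrary singularities, and to orders over them. For algebras essentially of finite type over an imperfect field, (i) holds without smoothness if the equivalence is tested over $\bar k$ (Proposition~\ref{prop:finite}).

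For Gorenstein algebras of finite type the level does not depend on the equivalence.

\begin{introcor}
Let $A$ and $B$ be Gorenstein $k$--algebras of finite type such that $\Der^b(\modd A)$ and $\Der^b(\modd B)$ are smooth, and put
\[l:=\max\{\vdim A,\vdim B\}.\]
Then every quasi-equivalence $\Dnat(A)\to\Dnat(B)$ is isomorphic to $M\otimes_A-$ for a pair $(M,N)$ which defines a singular equivalence of Morita type with level $l$.

If $A$ and $B$ are finite dimensional, one may take for $M$ any finitely generated bimodule, projective on each side, which induces the equivalence, and then $N=\Omega^l_{A\otimes_kB^{\op}}\Hom_B(M,B)$. For every pair of values of $\vdim A$ and $\vdim B$ the bound $l$ is the best possible, already for finite dimensional algebras.
\end{introcor}

Neither hypothesis of the Theorem can be omitted; see Example~\ref{ex:fail}. One of the algebras there is noetherian on one side only. We do not know whether smoothness alone suffices for algebras which are noetherian on both sides.

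The Theorem follows from a description of all dg functors between singularity categories in terms of bimodules (Theorem~\ref{thm:rep}). Such a description was asked for, in the finite dimensional case, in~\cite[Rem.~4.2]{CLW}. Its models are the results on derived categories in~\cite{Toe,BNP,CC} and on two-periodic functors between categories of matrix factorisations in~\cite{Dyc,Pre}. The uniqueness of the bimodule is a variant of Keller's theorem on singular Hochschild cohomology~\cite{Kel18}. The difficulty lies in existence. Smoothness provides a candidate, which is correct up to a colimit of complexes of finite projective dimension, and one has to bound these dimensions uniformly. This is done in Lemmas~\ref{lem:action}--\ref{lem:uniform}.

The proofs of the Theorem and of the Corollary are completed in~\ref{proof:main} and~\ref{proof:cor}.

\section{Preliminaries}

\subsection{Complexes}\label{subsec:complexes}
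We fix a field $k$ and write $\otimes$ for $\otimes_k$. Modules are left modules, not necessarily finitely generated, and a $B$-$A$--bimodule is a module over $B\otimes A^{\op}$. For an algebra $\Gamma$ we write $\Der^b(\Gamma)\subset\Der^+(\Gamma)\subset\Der(\Gamma)$ for the derived categories of all modules, $\modd\,\Gamma$ for the finitely generated modules, and $\stMod(\Gamma)$ for the stable category modulo projectives. Complexes are indexed cohomologically. Soft truncations are denoted by $\tau$ and hard truncations by $\sigma$.

A complex $W$ has $\pd W\le n$ if $\Hom(W,\Sigma^pL)=0$ for all modules $L$ and all $p>n$. Equivalently, it has a semiprojective resolution concentrated in degrees $\ge-n$; see~\cite[Sec.~2.P]{AF}.

Let $\Theta_n$ be the truncation $\sigma^{\le-n}$ of the bar resolution of $\Gamma$. It resolves $\Sigma^n\Omega^n_{\Gamma^e}(\Gamma)$, and this syzygy is projective on each side. For every complex $W$ we obtain a natural sequence
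\begin{equation}\label{eq:bar}
W\simeq\Theta_0\otimes_\Gamma W\to\Theta_1\otimes_\Gamma W\to\Theta_2\otimes_\Gamma W\to\cdots,
\end{equation}
whose cones are shifts of the complexes $\Gamma^{\otimes(n+1)}\otimes W$.

\subsection{Dg categories}\label{subsec:dg}
Our triangulated categories carry their standard dg enhancements, and we treat them as $k$--linear stable $\infty$--categories. Thus functors are quasi-functors, $\Fun$ is the internal Hom of~\cite{Toe}, with morphism complexes $\Nat$, and colimits are homotopy colimits. A functor is \textit{continuous} if it preserves colimits. To keep $\Der^b(\Gamma)$ small, we tacitly bound the cardinality of its cohomology modules by a sufficiently large infinite cardinal.

For a small dg category $\cT$, let $\Ind\cT\supset\cT$ be its derived category of right dg modules. A functor $\cT\to\cT'$ has a continuous extension $\Ind\cT\to\Ind\cT'$, which we denote by the same letter. For a complex of vector spaces $V$ and $T\in\cT$, put $V\odot T:=V\otimes\cT(-,T)\in\Ind\cT$. The category $\Fun(\cC,\Ind\cT)$ is the derived category of bimodules, and it is compactly generated by the functors $\cC(U,-)\odot T$. A dg category $\cC$ is \textit{smooth} if the inclusion is a compact object of $\Fun(\cC,\Ind\cC)$.

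\begin{fact}\label{fact:dg}
Let $\cC$ be a small dg category and let $q\colon\cD\to\cS=\cD/\cP$ be a dg quotient.
\begin{itemize}
\item[(i)] The functor $q\colon\Fun(\cC,\Ind\cD)\to\Fun(\cC,\Ind\cS)$ is the quotient by the localising subcategory generated by the $\cC(U,-)\odot P$ with $P\in\cP$. Its right adjoint is restriction along $q$.
\item[(ii)] If $\Phi\in\Fun(\cC,\Ind\cS)$ is compact, then $\Phi\oplus\Sigma\Phi\cong qY$ for a compact $Y$.
\item[(iii)] If $\cC$ is smooth, every functor $\Phi\colon\cC\to\cT$ is compact in $\Fun(\cC,\Ind\cT)$.
\end{itemize}
\end{fact}

\begin{proof}
For (i) see~\cite[Props.~1.6.3 and 4.6]{Dri}; then (ii) follows from~\cite[Thm.~2.1]{Nee}. For (iii), composition with $\Phi$ sends $\cC(U,-)\odot U'$ to $\cC(U,-)\odot\Phi U'$, so it preserves compact objects.
\end{proof}

The inclusion $\Der^b(\Gamma)\to\Der(\Gamma)$ extends to a continuous functor $|-|\colon\Ind\Der^b(\Gamma)\to\Der(\Gamma)$, and $|V\odot T|=V\otimes T$. Its right adjoint $\y$ is the restricted Yoneda functor. It is the identity on bounded complexes, and
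\begin{equation}\label{eq:y}
\y W\cong\colim_j\tau^{\le j}W\quad\text{in }\Ind\Der^b(\Gamma),\qquad\text{for }W\in\Der^+(\Gamma).
\end{equation}
Note that $V\odot T$ and $\y(V\otimes T)$ differ in general when $V$ is an infinite dimensional vector space.

\begin{lemma}\label{lem:smooth}
Let $A$ be left noetherian and assume that $\cC=\Der^b(\modd A)$ is smooth.
\begin{itemize}
\item[(i)] Every $A$--module lies in the thick subcategory generated by the modules $V\otimes U$, where $V$ is a vector space and $U\in\modd A$.
\item[(ii)] If $A$ is also right noetherian, the bimodule $A$ lies in the thick subcategory generated by the $U\otimes V$, where $U\in\modd A$ and $V\in\modd A^{\op}$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that a bounded complex $W$ lies in the thick subcategory generated by some complexes $W_\lambda\in\Der^+(\Gamma)$. By~\eqref{eq:y}, the compact object $\y W$ lies in the localising subcategory generated by the modules $H^i(W_\lambda)$. So $W$ lies in the thick subcategory which they generate~\cite[Lem.~2.2]{Nee}.

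By smoothness, the identity of $\Ind\cC$ lies in the thick subcategory generated by the functors $E\mapsto E(U')\odot U$, with $U,U'\in\modd A$. Take $E=\RHom_A(-,Z)$ for a module $Z$ and evaluate at $A$. We find that $Z$ lies in the thick subcategory generated by the $U\otimes\RHom_A(U',Z)$. By functoriality in $Z$, for $Z=A$ this holds in $\Der^+(A^e)$. Now apply the first paragraph.
\end{proof}

\subsection{Singularity categories}
Let $\Sg(\Gamma)$ be the quotient of $\Der^b(\Gamma)$ by the complexes of finite projective dimension, and let $q$ be the quotient functor. For modules $T$ and $T'$ one has
\begin{equation}\label{eq:stab}
\Hom_{\Sg(\Gamma)}(T,T')\cong\colim_n\underline{\Hom}_\Gamma(\Omega^nT,\Omega^nT');
\end{equation}
see~\cite{KV} and~\cite[Sec.~3]{Bel}. If $\Gamma$ is left noetherian, the same formula holds in $\Dsing(\Gamma)$, which is therefore a full subcategory of $\Sg(\Gamma)$. We write $\Dnat(\Gamma)$ for its closure under direct summands. By (iii) below this is its idempotent completion.

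\begin{lemma}\label{lem:S}
Let $\Gamma$ be a $k$--algebra.
\begin{itemize}
\item[(i)] Let $W_0\to W_1\to\cdots$ be maps in $\Der^b(\Gamma)$ with cones of finite projective dimension, such that $\sup\{i\mid H^i(W_n)\neq0\}$ tends to $-\infty$. Then $\Hom_{\Sg(\Gamma)}(W,W_0)\cong\colim_n\Hom_{\Der(\Gamma)}(W,W_n)$ for all $W\in\Der^b(\Gamma)$.
\item[(ii)] The functor $q$ extends to $q^+\colon\Der^+(\Gamma)\to\Sg(\Gamma)$, whose kernel consists of the complexes of finite projective dimension. Each object of $\Sg(\Gamma)$ is, for all $n\gg0$, isomorphic to $\Sigma^nT$ for a module $T$.
\item[(iii)] $\Sg(\Gamma)$ is idempotent complete.
\item[(iv)] If $\Gamma$ is left noetherian, an object $W$ belongs to $\Dnat(\Gamma)$ if and only if the functors $\Hom_{\Sg(\Gamma)}(W,\Sigma^i-)$ commute with filtered colimits of modules.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $\pd P<\infty$, then $\Hom(P,W_n)=0$ for $n\gg0$. So the maps $W_0\to W_n$ are cofinal among the maps out of $W_0$ whose cone has finite projective dimension.

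(ii) The same computation is valid in the quotient of $\Der^+(\Gamma)$ by the complexes of finite projective dimension, so $\Sg(\Gamma)$ embeds fully in this quotient. If $P\in\Der^+(\Gamma)$ is semiprojective, the kernel of $P\to\sigma^{\le-n}P$ has finite projective dimension, and for $n\gg0$ the target is quasi-isomorphic to some $\Sigma^nT$. Hence the embedding is an equivalence.

(iii) We use the Eilenberg swindle. The functor $E=k^{(\mathbb N)}\otimes-$ satisfies $E\cong\mathrm{id}\oplus E$. For $W$ in the idempotent completion, $W'=EW\oplus\Sigma EW$ is the cone of an idempotent of $\Sg(\Gamma)$, so it lies in $\Sg(\Gamma)$. As $W\oplus W'\cong W'$, the object $W$ is the cone of an endomorphism of $W'$.

(iv) For $T\in\modd\,\Gamma$ and a module $L$, part (i) applied to~\eqref{eq:bar} gives
\[\Hom_{\Sg(\Gamma)}(T,\Sigma^iL)\cong\colim_n\Ext^{n+i}_\Gamma(T,\Omega^n_{\Gamma^e}(\Gamma)\otimes_\Gamma L).\]
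This proves necessity. For sufficiency we may assume that $W$ is a module. Then its identity factors in $\Sg(\Gamma)$ through a finitely generated submodule.
\end{proof}

\subsection{Special types of algebras}\label{subsec:algebras}
An algebra essentially of finite type is a finite module over a localisation $R$ of a polynomial ring, acting centrally. Such algebras are noetherian, and they are closed under tensor products and extension of the ground field.

By~\cite[Thms.~A and B]{ELS}, $\Der^b(\modd A)$ is smooth if $A$ is finite dimensional with separable semisimple quotient, or if $k$ is perfect and $A$ is of finite type. The second statement extends to algebras essentially of finite type. Indeed, such an algebra is a central localisation of an algebra $A_0$ of finite type, so $\Der^b(\modd A)$ is a quotient of $\Der^b(\modd A_0)$, and smoothness passes to quotients~\cite[Prop.~3.10]{Kel11}.

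An algebra $\Gamma$ is \textit{Gorenstein} if it is noetherian and has finite injective dimension over itself, on both sides. The two dimensions agree and are denoted by $\vdim\Gamma$. We use the following properties; see~\cite[Chs.~9--10]{EJ}. Projective modules have injective dimension at most $\vdim\Gamma$, and modules of finite injective dimension have projective dimension at most $\vdim\Gamma$. The \textit{Gorenstein projective} modules are the modules of cocycles in acyclic complexes of projectives, and those of finite projective dimension are projective. A finitely generated module $L$ is Gorenstein projective if and only if $\Ext^{\geq1}_\Gamma(L,\Gamma)=0$. Finally, the stable category of Gorenstein projective modules is equivalent to $\Sg(\Gamma)$, and that of the finitely generated ones to $\Dsing(\Gamma)$; see~\cite{Buc} and~\cite[Thm.~6.9]{Bel}.

\section{Functors induced from tensor products}

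\begin{setup}\label{setup}
Let $A$ be a left noetherian $k$--algebra such that $\cC:=\Der^b(\modd A)$ is smooth, and let $B$ be a $k$--algebra. Put $\cD:=\Der^b(B)$ and $\cS:=\Sg(B)$.
\end{setup}

For any two algebras, let $\Rf(A,B)\subset\Sg(B\otimes A^{\op})$ consist of the complexes of finite projective dimension over $A^{\op}$. Let $\Bf(A,B)$ consist of those which have finite projective dimension over $B$ as well. Both are thick subcategories, hence idempotent complete. A bounded complex $X$ of finite projective dimension over $A^{\op}$ gives functors
\[F_X:=X\Lt_A-\colon\cC\to\cD\qquad\text{and}\qquad\Phi_X:=qF_X\colon\cC\to\cS.\]
If $X$ has finite projective dimension over $B\otimes A^{\op}$ then $\Phi_X=0$. Thus $X\mapsto\Phi_X$ is a functor on $\Rf(A,B)$. For the diagonal bimodule, the next result is essentially Keller's theorem~\cite[Thm.~1.1]{Kel18}, whose proof also uses~\eqref{eq:bar}.

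\begin{proposition}\label{prop:ff}
Under Setup~\ref{setup}, the functor $\Rf(A,B)\to\Fun(\cC,\cS)$, $X\mapsto\Phi_X$, is fully faithful. In particular its essential image is thick.
\end{proposition}

\begin{proof}
Let $X,X'\in\Rf(A,B)$ and put $X'_n:=\Theta_n\otimes_BX'$. Since $\pd_{A^{\op}}X'<\infty$, the cones in this sequence have finite projective dimension over $B\otimes A^{\op}$. By Lemma~\ref{lem:S}(i), the morphism complex from $X$ to $X'$ in $\Rf(A,B)$ is $\colim_n\RHom_{B\otimes A^{\op}}(X,X'_n)$.

The same lemma, now over $B$, shows that the right adjoint in Fact~\ref{fact:dg}(i) sends $\Phi_{X'}$ to $\colim_nF_{X'_n}$. As $F_X$ is compact by Fact~\ref{fact:dg}(iii), we obtain
\[\Nat(\Phi_X,\Phi_{X'})\simeq\colim_n\Nat(F_X,F_{X'_n}).\]
Finally, as a functor to $\Der(B)$, $F_X=X\Lt_A\cC(A,-)$ is the left Kan extension of its restriction to the object $A$. So evaluation at $A$ gives $\Nat(F_X,F_{X'_n})\simeq\RHom_{B\otimes A^{\op}}(X,X'_n)$, and this is inverse to the map induced by $F$.
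\end{proof}

\begin{lemma}\label{lem:cells}
Under Setup~\ref{setup}, let $Y\in\Fun(\cC,\Ind\cD)$ be compact. Then $|Y|$ takes values in $\Der^+(B)$, and $q^+|Y|\cong\Phi_X$ for some $X\in\Rf(A,B)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:ff} the functors $Y$ with these properties form a thick subcategory. So we may assume that $Y=\cC(U,-)\odot T$ for modules $U$ and $T$. Choose projective resolutions $P\to U$ and $Q\to T$, with $P$ degreewise finitely generated. Let $K:=Q\otimes\Hom_A(P,A)$, a complex of projective bimodules. For a bounded complex $Z$, the complex $K\otimes_AZ=Q\otimes\Hom_A(P,Z)$ is a semiprojective resolution of $|Y(Z)|$.

As a complex of right $A$--modules, $K$ is the direct sum of a contractible complex and of $T\otimes\Hom_A(P,A)$, which lies in degrees $\geq0$. Hence $\sigma^{\le0}K$ is a projective resolution of a bimodule $X$ which is projective over $A^{\op}$. The natural map $K\otimes_AZ\to(\sigma^{\le0}K)\otimes_AZ$ is a surjection of semiprojective complexes of $B$--modules. Its kernel is semiprojective and bounded below, so $q^+$ inverts it.
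\end{proof}

We want to compare $q^+|Y|$ with $qY$. Let $\eta\colon E\to\y|E|$ be the unit of adjunction. For $W\in\Der^+(B)$, let $\gamma\colon q\y W\to q^+W$ be adjoint to the map of $\cD$--modules $\RHom_B(-,W)\to\cS(q-,q^+W)$. Both maps are invertible on objects of $\cD$. For compact $Y$ we obtain a morphism in $\Fun(\cC,\Ind\cS)$,
\[\delta\colon\ qY\xrightarrow{\ q\eta\ }q\y|Y|\xrightarrow{\ \gamma\ }q^+|Y|.\]
To show that one of these maps is invertible, it suffices to evaluate it on finitely generated modules. We begin with the Gorenstein case.

\begin{lemma}\label{lem:gor}
Under Setup~\ref{setup}, assume that $B$ is Gorenstein. If $Y$ is compact and $qY$ takes values in $\cS$, then $\delta$ is invertible.
\end{lemma}

\begin{proof}
Let $Z\in\modd A$ and $W\in\Dsing(B)$. We claim that $\Hom(W,\delta_Z)$ is bijective for every compact $Y$. It suffices to take $Y=\cC(U,-)\odot T$ for modules $U$ and $T$. Write $\cC(U,Z)\simeq\bigoplus_\lambda\Sigma^{-i_\lambda}k$ with $i_\lambda\geq0$. Then $qY(Z)$ is the coproduct of the objects $\Omega^{i_\lambda}T$ in $\Ind\cS$. Applying $\sigma^{\le0}$ to a direct sum of projective resolutions shows that $q^+|Y(Z)|$ is the module $\bigoplus_\lambda\Omega^{i_\lambda}T$. By naturality $\delta_Z$ is the canonical map, so the claim follows from Lemma~\ref{lem:S}(iv).

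For the given $Y$, the cone of $\delta_Z$ lies in $\cS$. Up to shift it is a module $L$ with $\Hom_\cS(\Dsing(B),L)=0$. For $W\in\modd B$ and $i>\vdim B$, the transition maps in
\[\Hom_\cS(W,\Sigma^iL)\cong\colim_n\Ext_B^{n+i}(W,\Omega^nL)\]
are bijective. So $\Ext^i_B(W,L)=0$. Thus $L$ has finite injective dimension, hence finite projective dimension.
\end{proof}

Without the Gorenstein condition we treat $q\eta$ and $\gamma$ separately. For a commutative algebra $R$, viewed as a dg category with one object, put $\cT_R:=\Fun(R,\cT)$. Then $\cD_R=\Der^b(B\otimes R)$. The first step is to lift actions of $R$ from $\cS$ to $\cD$.

\begin{lemma}\label{lem:action}
Let $B$ be essentially of finite type, and let $R=S^{-1}R_0$ be a localisation of $R_0=k[x_1,\dots,x_d]$. Then every object of $\cS_R$ whose underlying object lies in $\Dnat(B)$ is isomorphic to $qT$ for some $T\in\cD_R$.
\end{lemma}

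\begin{proof}
We first show that $\Sg(\Gamma\otimes R_0)\to\Sg(\Gamma)_{R_0}$ is an equivalence for every algebra $\Gamma$. Since $\cT_{R_0[x]}=(\cT_{R_0})_{k[x]}$, induction reduces this to $R_0=k[x]$. Full faithfulness is Proposition~\ref{prop:ff} for $A=k[x]$. As $k[x]$ is a free algebra, an object of $\Sg(\Gamma)_{k[x]}$ is determined up to isomorphism by its underlying object together with the homotopy class of $x$. By~\eqref{eq:stab}, such a pair is isomorphic to a shift of a module with a module endomorphism. This proves essential surjectivity.

After a shift, the restriction of the given object to $R_0$ is therefore represented by a $B\otimes R_0$--module $T$. Restriction $\cS_R\to\cS_{R_0}$ is fully faithful, because $R\Lt_{R_0}R=R$. So it suffices to show that the cone of $T\to S^{-1}T$ has finite projective dimension over $B$.

Let $C\subset B$ be a central subalgebra as in the definition of essentially finite type. Let $T_m$ be the syzygies in a projective resolution of $T$ over $B\otimes R_0$, and put $E_m:=\underline{\End}_B(T_m)$. There are ring homomorphisms $C\otimes R_0\to E_m$, compatible with $\Omega\colon E_m\to E_{m+1}$. Since $C\otimes R_0$ is noetherian, their kernels are equal to a fixed ideal $I$ for all $m\geq m_0$. Since $T\in\Dnat(B)$, by~\eqref{eq:stab} we may enlarge $m_0$ so that these $T_m$ are stable retracts of finitely generated $B$--modules. Then $E_m$ is a finite $C$--module for $m\geq m_0$.

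Each $s\in S$ is invertible in $\colim E_m$, hence in some $E_m$ with $m\geq m_0$. This $E_m$ is a finite faithful module over $(C\otimes R_0)/I$, and $sE_m=E_m$. By Nakayama's lemma $s$ is a unit modulo $I$, and so it is already invertible in $E_{m_0}$. Consequently all of $S$ acts invertibly on $\Ext^p_B(T,L)$, for all modules $L$ and all $p>m_0$.

Let $K$ be the cone of $R_0\to R$. The functor $\RHom_{R_0}(K,-)$ kills complexes on whose cohomology $S$ acts invertibly. Hence
\[\RHom_B(K\Lt_{R_0}T,L)\simeq\RHom_{R_0}\bigl(K,\tau^{\le m_0}\RHom_B(T,L)\bigr).\]
This has no cohomology above degree $m_0+d+1$, as required.
\end{proof}

\begin{lemma}\label{lem:eta}
Under Setup~\ref{setup}, assume that $A$ and $B$ are essentially of finite type. If $Y$ is compact and $qY$ takes values in $\Dnat(B)$, then $q\eta\colon qY\to q\y|Y|$ is invertible.
\end{lemma}

\begin{proof}
Choose a localised polynomial ring $R$ over which $A$ is finite, and let $Z\in\modd A$. The action of $R$ on $Z$ makes $Y(Z)$ an object of $(\Ind\cD)_R$. This category is compactly generated by the objects $R\odot T$ with $T\in\cD$. Let $u\colon(\Ind\cD)_R\to\Ind\cD$ be the forgetful functor. Let $\rho$ be the continuous functor which agrees with $\y|u(-)|$ on compact objects. Since $u$ is continuous, $\eta u$ factors as
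\[u\xrightarrow{\ \alpha\ }\rho\xrightarrow{\ \beta\ }\y|u(-)|.\]

The map $\beta$ is invertible on $Y(Z)$ for every compact $Y$. To see this, we may take $Y=\cC(U,-)\odot T$. Then $Y(Z)=V\odot T$, where $V=\RHom_A(U,Z)\in\Der^+(R)$ has finitely generated cohomology modules. As $R$ is regular, each $\tau^{\le j}V$ is perfect, and so $\tau^{\le j}V\odot T$ is compact. Therefore
\[\rho(V\odot T)\cong\colim_j\y(\tau^{\le j}V\otimes T)\cong\y(V\otimes T).\]

It remains to show that $q\alpha$ is invertible on $Y(Z)$. The functors $qu$ and $q\rho$ are continuous. They kill $R\odot P$ if $\pd P<\infty$, since then $\pd(R\otimes P)<\infty$. By Fact~\ref{fact:dg}(i), the cone of $q\alpha$ factors through $(\Ind\cS)_R$. By Lemma~\ref{lem:action} we may therefore replace $Y(Z)$ by an object $T\in\cD_R$. This object is compact by Fact~\ref{fact:dg}(iii), since $R$ is smooth. Thus $\alpha_T=\eta_{uT}$, which is invertible because $uT\in\cD$.
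\end{proof}

The next lemma needs no assumption on $B$. The idea is to apply $Y$ to the direct sum of all cosyzygies of a module. This turns a statement about one cohomological degree into a bound which is uniform in the degree.

\begin{lemma}\label{lem:uniform}
Under Setup~\ref{setup}, let $Y$ be compact and assume that $q\y|Y|$ takes values in $\cS$. Then $\gamma\colon q\y|Y|\to q^+|Y|$ is invertible.
\end{lemma}

\begin{proof}
Call $W\in\Der^+(B)$ \textit{tame} if $q\y W$ lies in $\cS$. Tame complexes form a thick subcategory which contains $\cD$. By~\eqref{eq:y} it is closed under $V\otimes-$ for every vector space $V$, since this is an endofunctor of $\cS$. We write $W^{(i,j]}:=\tau^{>i}\tau^{\le j}W$.

\smallskip\noindent\textit{Step 1: extension to all modules.}
Extend $Y$ continuously to $\Ind\cC$, and put
\[G(Z):=\bigl|Y\bigl(\RHom_A(-,Z)|_\cC\bigr)\bigr|\qquad\text{for }Z\in\Der^b(A).\]
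This exact functor agrees with $|Y|$ on $\cC$. It takes values in $\Der^+(B)$ and commutes with direct sums of modules. Moreover there is an integer $e$ such that $H^{>e}(G(I))=0$ for all injective modules $I$. Indeed, these three properties are preserved by cones, shifts and retracts in $Y$, and they hold for $Y=\cC(U,-)\odot T$, where $G=\RHom_A(U,-)\otimes T$. By the hypothesis and Lemma~\ref{lem:smooth}(i), $G(Z)$ is tame for every module $Z$.

\smallskip\noindent\textit{Step 2: a uniform bound.}
Fix $Z\in\modd A$ and put $W:=G(Z)$. Let $Z=Z_0,Z_1,\dots$ be the cosyzygies in an injective resolution of $Z$. The connecting maps $G(Z_{j+1})\to\Sigma G(Z_j)$ are bijective on $H^{>e}$. So $\tau^{>e}G(Z_j)\cong\Sigma^j\tau^{>e+j}W$, and the complex
\[W_\infty:=\bigoplus_{j\geq0}\Sigma^j\tau^{>e+j}W\cong\tau^{>e}G\Bigl(\bigoplus_{j\geq0}Z_j\Bigr)\]
is tame. By~\eqref{eq:y} and compactness, $q\tau^{\le a}W_\infty\to q\y W_\infty$ is a split epimorphism for some $a\geq e$. Hence the map
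\[q\tau^{\le a+1}W_\infty\longrightarrow q\y\tau^{>a}W_\infty\cong\colim_c\,qW_\infty^{(a,a+c]}\]
is zero. So there are $c\geq1$ and $n$ such that $\tau^{\le a+1}W_\infty\to W_\infty^{(a,a+c]}$ factors through a complex $P$ with $\pd P<n$. Take the summand with index $j=i-a$, and note that $\pd\Sigma^{-j}P<n$. We find that, for every $i\geq a$, the canonical map
\begin{equation}\label{eq:uniform}
W^{(i-a+e,\,i+1]}\longrightarrow W^{(i,\,i+c]}
\end{equation}
factors through a complex of projective dimension less than $n$.

\smallskip\noindent\textit{Step 3: conclusion.}
Since $W$ is tame, \eqref{eq:y} and the calculus of fractions give a map $T\to W$, with $T\in\cD$, such that $qT\cong q\y W$. Its cone $W'$ satisfies $q\y W'=0$. It suffices to prove that $\pd W'<\infty$.

The map $W\to W'$ is bijective on cohomology in large degrees. So by~\eqref{eq:uniform} there is an $i_0$ such that, for all $i\geq i_0$, the map $\tau^{\le i+1}W'\to(W')^{(i,i+c]}$ factors through a complex of projective dimension less than $n$. As $q\y W'=0$, after enlarging $n$ the same is true of $\tau^{\le i_0}W'\to\tau^{\le i_1}W'$ for some $i_1\geq i_0$.

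Fix a module $L$ and $p\geq n$, and consider the tower $h_i:=\Hom(\tau^{\le i}W',\Sigma^pL)$. The map $h_{i_1}\to h_{i_0}$ is zero. For $i\geq i_0$, an element of $h_{i+c}$ which vanishes in $h_i$ factors through $(W')^{(i,i+c]}$, and so it vanishes in $h_{i+1}$. By induction on $i\geq i_0$, the map $h_m\to h_i$ is zero whenever $m\geq\max\{i_1,i+c\}$. Thus $\lim h_i=0=\lim^1h_i$. Since $W'=\colim_i\tau^{\le i}W'$ in $\Der(B)$, the Milnor sequence gives $\Hom(W',\Sigma^pL)=0$ for all $p>n$ and all $L$.
\end{proof}

An object $X\in\Bf(A,B)$ induces a functor $X\Lt_A-\colon\Sg(A)\to\Sg(B)$. We can now show that these account for all functors between singularity categories.

\begin{theorem}\label{thm:rep}
Under Setup~\ref{setup}, assume either that $A$ and $B$ are essentially of finite type, or that $B$ is Gorenstein. Then $X\mapsto X\Lt_A-$ is an equivalence
\[\{X\in\Bf(A,B)\mid X\Lt_A\Dnat(A)\subset\Dnat(B)\}\xrightarrow{\ \sim\ }\Fun(\Dnat(A),\Dnat(B)).\]
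\end{theorem}

\begin{proof}
By the universal properties of quotients and idempotent completions, the right hand side is the full subcategory of $\Fun(\cC,\cS)$ of functors which kill $A$ and take values in $\Dnat(B)$. So full faithfulness follows from Proposition~\ref{prop:ff}.

Let $\Phi$ be such a functor. By Fact~\ref{fact:dg}, $\Phi\oplus\Sigma\Phi\cong qY$ for a compact $Y$. By Lemma~\ref{lem:gor}, or by Lemmas~\ref{lem:eta} and~\ref{lem:uniform}, we have $qY\cong q^+|Y|$. By Lemma~\ref{lem:cells} this functor lies in the essential image of $\Rf(A,B)$, which is thick. Hence $\Phi\cong\Phi_X$ for some $X\in\Rf(A,B)$. Finally, $\Phi_X(A)=0$ says that $\pd_BX<\infty$.
\end{proof}

\section{Singular equivalences of Morita type with level}

The following is~\cite[Def.~2.1]{Wang} without finite generation.

\begin{definition}
Let $A$ and $B$ be $k$--algebras and let $l\geq0$. Bimodules ${}_BM_A$ and ${}_AN_B$, projective on each side, define a \textit{singular equivalence of Morita type with level $l$} if there are isomorphisms~\eqref{eq:level} in $\stMod(A^e)$ and $\stMod(B^e)$. A complex $X\in\Bf(A,B)$ \textit{induces} this equivalence if $X\cong\Sigma^sM$ in $\Bf(A,B)$ for some $s$.
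\end{definition}

The derived tensor product gives functors $\Bf(B,C)\times\Bf(A,B)\to\Bf(A,C)$. We call $X\in\Bf(A,B)$ \textit{invertible} if there is an $X'\in\Bf(B,A)$ with $X'\Lt_BX\cong A$ and $X\Lt_AX'\cong B$. Part (i) below uses the syzygy argument of~\cite[Thm.~2.3]{Wang} and~\cite[Thm.~3.1]{Qin}.

\begin{proposition}\label{prop:inv}
Let $A$ and $B$ be $k$--algebras and let $X\in\Bf(A,B)$.
\begin{itemize}
\item[(i)] $X$ induces a singular equivalence of Morita type with level if and only if it is invertible.
\item[(ii)] If $A$ and $B$ are left noetherian and $X$ is invertible, then $X\Lt_A-$ restricts to a quasi-equivalence $\Dnat(A)\to\Dnat(B)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) If $(M,N)$ has level $l$, then $\Sigma^lN$ is inverse to $M$. Conversely, let $X'$ be inverse to $X$. Taking high syzygies, write $X\cong\Sigma^sM$ and $X'\cong\Sigma^tN$, where $s,t\geq0$ and $M,N$ are projective on each side. Then~\eqref{eq:level} holds in $\Sg(A^e)$ and $\Sg(B^e)$ with $l=s+t$. By~\eqref{eq:stab} it holds in the stable categories after applying some $\Omega^n$. Tensoring with $M$ on either side is exact and preserves projective bimodules. So $(M,\Omega^nN)$ has level $s+t+n$.

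(ii) The functors $M\otimes_A-$ and $\Sigma^lN\otimes_B-$ are inverse equivalences between $\Sg(A)$ and $\Sg(B)$. Hence
\[\Hom(M\otimes_AW,\Sigma^iL)\cong\Hom(W,\Sigma^{i+l}N\otimes_BL),\]
naturally in the module $L$. By Lemma~\ref{lem:S}(iv), $M\otimes_A-$ maps $\Dnat(A)$ into $\Dnat(B)$. The same argument applies to $N$.
\end{proof}

\begin{remark}\label{rem:findim}
Let $\FPD$ denote the big finitistic dimension. If $(M,N)$ has level $l$, then $\Omega^lZ$ is stably isomorphic to $N\otimes_BM\otimes_AZ$ for every module $Z$. As in~\cite{Wang}, this gives $\FPD A\le\FPD B+l$. So for the algebras in the Theorem, the finiteness of $\FPD$ is an invariant of the dg category $\Dnat$. For instance, over a perfect field, a finite dimensional algebra which shares this dg category with a commutative algebra $B$ of finite type has finite big finitistic dimension, since $\FPD B=\dim B$ by~\cite{RG}.
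\end{remark}

Before the proofs we illustrate the Theorem and the Corollary, and show where they stop.

\begin{example}\label{ex:node}
Let $k=\mathbb C$.

(i) Let $f\in P=k[x_1,\dots,x_n]$ be non-constant, and put $A=P/(f)$ and $B=P[u,v]/(f+uv)$. Kn\"orrer periodicity is induced by the bimodule $B/(u)=A[v]$; see~\cite[Thm.~2.1]{Orl04}. By the Corollary it is of Morita type with level $n+1$.

(ii) Let $B=k[x,y]/(y^2-x^2-x^3)$, and let $A$ be the algebra with radical square zero on an oriented cycle with two vertices. Completion at the node identifies $\Dnat(B)$ with $\Dsing(k[[u,v]]/(uv))$, and $\Dsing(B)$ is not idempotent complete; see~\cite{Orl11,Dyc}. A branch of the node generates $\Dnat(B)$, and a simple module generates $\Dsing(A)$. Both have graded endomorphism algebra $k[t^{\pm1}]$ with $|t|=2$, and every dg algebra with this cohomology is formal. So the two dg categories are quasi-equivalent, and there is a pair $(M,N)$ of level one. In no such pair is $M$ finitely generated, even as a bimodule, since $M\otimes_A-$ would then map $\Dsing(A)$ into $\Dsing(B)$.
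\end{example}

\begin{example}\label{ex:fail}
(i) Smoothness cannot be omitted. Let $A$ be a finite inseparable field extension of $B=k$, as in~\cite[Ex.~1.2]{Kel18}. Both singularity categories vanish. However $N\otimes M$ is always projective over $A^e$, while $\pd_{A^e}A=\infty$.

(ii) Smoothness alone is not enough. We use a one-sided noetherian ring of infinite finitistic dimension; cf.~\cite{KKS}. Let $k$ have characteristic zero, and consider
\[R=k[x][(x+n)^{-1}\mid n\geq0]\ \subset\ R'=k[x][(x+n)^{-1}\mid n\in\mathbb Z]\]
with the endomorphism $\phi(x)=x+1$. Put $A=R\oplus R\epsilon$ and $B=R'\oplus R'\epsilon$, where $\epsilon^2=0$ and $\epsilon r=\phi(r)\epsilon$. The algebra $A$ is left noetherian. The algebra $B$ is Gorenstein, being the quotient of the regular noetherian ring $R'[\epsilon;\phi]$ by a normal non-zero-divisor. In particular $\FPD B<\infty$.

The module $R=A/R\epsilon$ generates $\Der^b(\modd A)$. It has the free resolution $\cdots\xrightarrow{\cdot\epsilon}A\xrightarrow{\cdot\epsilon}A$, and its endomorphism $r\in R$ lifts to right multiplication by $\phi^i(r)$ on the $i$th term. These lifts and the periodicity map $t$ give a quasi-isomorphism $R[t;\phi]\to\RHom_A(R,R)$, with $|t|=1$. The source is the tensor algebra, over the smooth algebra $R$, of a perfect bimodule which is flat on each side. So $\Der^b(\modd A)$ is smooth, and likewise $\Der^b(\modd B)$.

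The bimodule $X=B=R'\otimes_RA$ is free over $B$, has projective dimension at most one over $A^{\op}$, and sends $R$ to $R'$. We have $\Omega R\cong R$ and $\underline{\End}_A(R)=R$, and similarly for $R'$. By~\eqref{eq:stab}, on the singular endomorphisms of $R$ of any degree, $X$ induces the map $\colim(R,\phi)\to\colim(R',\phi)$. This is bijective, because $R'=\bigcup_n\phi^{-n}(R)$. So $X$ gives a quasi-equivalence $\Dnat(A)\to\Dnat(B)$.

Now put $Z_j=R/(x-j)$ for $j\geq0$, so that $Z_0=0$. The exact sequences
\[0\to Z_{j-1}\to A/A(x-j)\to Z_j\to0\]
show that $\pd_AZ_j<\infty$. The endomorphism $x-j$ of $R$ acts on $\Ext^i_A(R,Z_1)=k$ as $1+i-j$, so $\Ext^j_A(Z_j,Z_1)\neq0$ for $j\geq1$. Thus $\FPD A=\infty$. By the inequality in Remark~\ref{rem:findim}, there is no singular equivalence of Morita type with level between $A$ and $B$.
\end{example}

\subsection{Proof of Theorem}\label{proof:main}
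Part (ii) is contained in Theorem~\ref{thm:rep}, and one implication of (i) is Proposition~\ref{prop:inv}. Suppose that $X\Lt_A-$ restricts to a triangulated equivalence $\Dnat(A)\to\Dnat(B)$. Being a dg functor, it is a quasi-equivalence. By Theorem~\ref{thm:rep}, with the roles of $A$ and $B$ exchanged, its inverse is $X'\Lt_B-$ for some $X'\in\Bf(B,A)$. Then $X'\Lt_BX$ and $A$ induce isomorphic endofunctors of $\Dnat(A)$. By Theorem~\ref{thm:rep} they are isomorphic in $\Bf(A,A)$. In the same way $X\Lt_AX'\cong B$. So $X$ is invertible, and Proposition~\ref{prop:inv}(i) applies.\qed

\medskip
We next treat arbitrary fields and recover the finiteness in Wang's definition. A bar denotes extension of scalars to an algebraic closure $\bar k$.

\begin{proposition}\label{prop:finite}
Let $A$ and $B$ be essentially of finite type over any field $k$, and let $X\in\Bf(A,B)$.
\begin{itemize}
\item[(i)] $X$ induces a singular equivalence of Morita type with level if and only if $\bar X\Lt_{\bar A}-$ restricts to an equivalence $\Dnat(\bar A)\to\Dnat(\bar B)$.
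\item[(ii)] In this case $X\in\Dnat(B\otimes A^{\op})$. If $A$ and $B$ are finite dimensional, then $M$ and $N$ can be chosen finite dimensional.
\end{itemize}
\end{proposition}

\begin{proof}
Extension and restriction of scalars are exact and preserve projectives. So for every algebra $\Gamma$ we have $\Hom_{\Sg(\bar\Gamma)}(\bar W,\bar W')\cong\Hom_{\Sg(\Gamma)}(W,\bar k\otimes W')$. A $k$--linear retraction $\bar k\to k$ makes $\Hom_{\Sg(\Gamma)}(W,W')$ a natural retract of this group.

(i) By the Theorem over $\bar k$, we need only show that $X$ is invertible if $\bar X$ is. For every algebra $C$, the functor $X\Lt_A-\colon\Bf(C,A)\to\Bf(C,B)$ is fully faithful, since on morphisms it is a retract of the corresponding functor for $\bar X$. Restricting the inverse of $\bar X$ to $k$ gives $X''\in\Bf(B,A)$ with $X\Lt_AX''\cong\bar k\otimes B$. As $\Bf(B,A)$ is idempotent complete, $X\Lt_AX'\cong B$ for a summand $X'$ of $X''$. Then $X\Lt_A(X'\Lt_BX)\cong X\Lt_AA$, and full faithfulness gives $X'\Lt_BX\cong A$.

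(ii) Put $\Gamma=B\otimes A^{\op}$. By the retraction above and Lemma~\ref{lem:S}(iv), to prove $X\in\Dnat(\Gamma)$ we may assume that $k=\bar k$. We must show that $X$ vanishes in $\mathcal Q:=\Sg(\Gamma)/\Dsing(\Gamma)$.

By Lemma~\ref{lem:smooth}(ii), $X$ lies in the thick subcategory generated by the $(X\Lt_AU)\otimes V$, with $U\in\modd A$ and $V\in\modd A^{\op}$. By Proposition~\ref{prop:inv}(ii), $X\Lt_AU$ lies in the thick subcategory of $\Der^b(B)$ generated by $\modd B$ and the free modules. So in $\mathcal Q$, the object $X$ lies in the thick subcategory generated by the $B\otimes V^{(I)}$, where $I$ is a set. By symmetry it also lies in that generated by the $T^{(J)}\otimes A$, with $T\in\modd B$. It therefore suffices to prove that
\[\Hom_{\mathcal Q}(B\otimes V^{(I)},\Sigma^iT^{(J)}\otimes A)=0.\]
By Lemma~\ref{lem:S}(iv), every map from an object of $\Dsing(\Gamma)$ to the target factors through a finite subsum. So this group is the colimit, over the finite subsets $J_0\subset J$, of
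\[\Hom_{\Sg(\Gamma)}(B\otimes V^{(I)},\Sigma^iT^{(J\setminus J_0)}\otimes A)\cong\Hom_{\Sg(A^{\op})}(V^{(I)},\Sigma^iT^{(J\setminus J_0)}\otimes A).\]
The right hand side vanishes, as its second argument is a shifted free module.

If $\Gamma$ is finite dimensional, then $\Dnat(\Gamma)=\Dsing(\Gamma)$ by~\cite[Cor.~2.4]{Chen}. So $X$ and its inverse are represented by complexes of finite dimensional bimodules, and the proof of Proposition~\ref{prop:inv}(i) produces finite dimensional $M$ and $N$.
\end{proof}

For the Corollary we need one more lemma. The point is that projectivity on one side removes the contribution of that side to the Gorenstein dimension.

\begin{lemma}\label{lem:gdim}
Let $A$ and $B$ be Gorenstein algebras of finite type. Then $A\otimes B^{\op}$ is Gorenstein. If $L$ is a finitely generated $A$-$B$--bimodule which is projective over $B^{\op}$, then $\Omega^l_{A\otimes B^{\op}}(L)$ is Gorenstein projective for all $l\geq\vdim A$.
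\end{lemma}

\begin{proof}
Let $\Gamma$ be finite over a finitely generated central subalgebra $C$. Consider the bimodule $E_\Gamma:=\colim_{\mathfrak a}\Hom_k(\Gamma/\mathfrak a\Gamma,k)$, where $\mathfrak a$ runs over the ideals of finite codimension in $C$. For a finitely generated module $Z$ on either side,
\[\Hom(Z,E_\Gamma)=\colim_{\mathfrak a}\Hom_k(Z/\mathfrak aZ,k).\]
This functor is exact by the Artin--Rees lemma. It is faithful by the Nullstellensatz and Nakayama's lemma. So $E_\Gamma$ is an injective cogenerator on each side, and
\begin{equation}\label{eq:tor}
\Tor_i^\Gamma(E_\Gamma,Z)\cong\Hom_{\Gamma^{\op}}(\Ext^i_\Gamma(Z,\Gamma),E_\Gamma)\qquad\text{for }Z\in\modd\,\Gamma.
\end{equation}
Hence the injective dimension of $\Gamma$ on one side is the flat dimension of $E_\Gamma$ on the other.

For $\Gamma=A\otimes B^{\op}$ we have $E_\Gamma\cong E_A\otimes E_B$, so $\Gamma$ is Gorenstein. Moreover
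\[E_\Gamma\Lt_\Gamma L\cong E_A\Lt_A(L\otimes_BE_B).\]
Thus $\Tor^\Gamma_i(E_\Gamma,L)=0$ for $i>\vdim A$. By~\eqref{eq:tor}, $\Ext^i_\Gamma(L,\Gamma)=0$ for these $i$.
\end{proof}

\subsection{Proof of Corollary}\label{proof:cor}
By the Theorem, the equivalence is given by an invertible $X$, with inverse $X'$. By Lemma~\ref{lem:gdim}, the algebras $A^e$, $B^e$, $B\otimes A^{\op}$ and $A\otimes B^{\op}$ are Gorenstein. Choose Gorenstein projective bimodules $M\cong X$ in $\Bf(A,B)$ and $N\cong\Sigma^{-l}X'$ in $\Bf(B,A)$. On each side they are Gorenstein projective of finite projective dimension, hence projective.

Tensoring with $M$ on either side preserves acyclic complexes of projective bimodules. So $N\otimes_BM$ and $M\otimes_AN$ are Gorenstein projective. By Lemma~\ref{lem:gdim}, so are $\Omega^l_{A^e}(A)$ and $\Omega^l_{B^e}(B)$. The isomorphisms~\eqref{eq:level} hold in $\Sg(A^e)$ and $\Sg(B^e)$ by construction. By~\ref{subsec:algebras} they hold in the stable categories.

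The last paragraph applies to any $M\cong X$ which is projective on each side. Suppose that $A$, $B$ and such an $M$ are finite dimensional. Then $M^\vee:=\Hom_B(M,B)$ is projective over $B^{\op}$, and it has finite projective dimension over $A$ by~\cite[Lem.~3.4]{Dal}. The functor $M^\vee\otimes_B-$ is right adjoint, hence inverse, to the equivalence. So $M^\vee\cong X'$. By Lemma~\ref{lem:gdim} we may take $N=\Omega^l_{A\otimes B^{\op}}M^\vee$.

It remains to prove optimality. Let $a\geq b\geq0$; we may assume that $a\geq1$. Let $\Lambda_n$ be the algebra with radical square zero on the linearly oriented quiver with $n+1$ vertices. It has global dimension $n$, and it has a simple module $S_n$ with $\dim_k\Ext^n(S_n,\Lambda_n)=1$. Let $H$ be the Kronecker algebra, and put
\[A=(H\otimes\Lambda_{a-1})\times k[\epsilon]/(\epsilon^2),\qquad B=\Lambda_b\times k[\epsilon]/(\epsilon^2).\]
Then $\vdim A=a$ and $\vdim B=b$, and the bimodule $k[\epsilon]/(\epsilon^2)$ induces a singular equivalence. Suppose that some pair $(M,N)$ has level $m<a$.

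Choose pairwise non-isomorphic indecomposable non-projective modules $U_1,U_2,\dots$ in $\modd H$, and put $Z_i=U_i\otimes S_{a-1}$. The right $A$--modules
\[\Ext_A^{a-m}(N\otimes_BM\otimes_AZ_i,A)\cong\Ext^a_A(Z_i,A)\cong\mathrm{Tr}\,U_i\otimes\Ext^{a-1}(S_{a-1},\Lambda_{a-1})\]
are indecomposable and pairwise non-isomorphic; here $\mathrm{Tr}$ is the transpose. On the other hand $B$ is a Nakayama algebra, so every $B$--module is a direct sum of copies of finitely many indecomposables. Every sequence of cardinals has a non-decreasing subsequence. Hence $M\otimes_AZ_i$ is a direct summand of $M\otimes_AZ_j$ for some $i<j$. Applying the additive functor $\Ext_A^{a-m}(N\otimes_B-,A)$ gives a contradiction.\qed

\end{document}
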